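\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\renewcommand{\theta}{\vartheta}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Class Ranks in Unramified Dihedral Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime, $F$ a number field of class number prime
to $p$, and $L/F$ a dihedral extension of degree $2p$ that is
unramified over its quadratic subextension $k$. Lemmermeyer bounded
the $p$-class rank of a subextension $K$ of degree $p$ from below in
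terms of that of $k$. We give a short proof of his theorem using only
Hilbert's Theorem 90 and the index of the norm group of $L/k$. We
also prove the upper bound that he conjectured.
\end{abstract}

\maketitle

\section{A Short History of Dihedral Rank Inequalities}

For a number field $M$, write $E_M$ for its unit group, $\Cl(M)$ for
its class group, and $r_p(M)$ for the dimension of $\Cl(M)/\Cl(M)^p$
over $\F_p$. We take the first two results below, together with their
attributions, from the survey in \cite[\S 1]{Lem}.

The model for the inequalities studied here concerns cubic fields. It
was conjectured, and proved up to an error of $1$, by Callahan
\cite{Cal}; the proof was completed by G.~Gras \cite{Gras} and
Gerth \cite{Ger}:

\begin{prop}
If a cubic field $K$ and a quadratic field $k$ have the same
discriminant, then $r_3(K) = r_3(k) - 1$.
\end{prop}

Using Galois cohomology, B\"olling \cite{Boe} treated all odd primes:

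\begin{prop}
Let $L/\Q$ be dihedral of degree $2p$, with $p$ an odd prime. Suppose
that its quadratic subfield $k$ is complex and that $L/k$ is
unramified. Then each subfield $K$ of degree $p$ satisfies
$r_p(k) - 1 \le r_p(K) \le \frac{p-1}2 (r_p(k)-1)$.
\end{prop}

Lemmermeyer \cite{Lem} extended the lower bound, with a correction
term coming from units, to every base field of class number prime to
$p$. His proof lifts the $p$-torsion of $\Cl(k)$ to $L$, and so has to
account for the classes that capitulate. It uses the formula for the
number of strongly ambiguous classes, Hasse's norm theorem, a twisted
eigenspace decomposition of the ambiguous class group, the principal
genus theorem, and an explicit embedding of a group of ambiguous
classes into a subquotient of $\Cl(K)$. The order of the capitulation
kernel enters twice, and cancels in the last line. None of these
ingredients is needed in the proof given here.

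Among later papers, Klys \cite{Klys} obtains rank inequalities of a
similar shape over $\Q$ and over rational function fields by means of
\'etale cohomology, and Caputo \& Nuccio \cite{CN} generalize the class
number formula of \cite{Lem} by means of Tate cohomology.

\section{The Main Results}

Throughout, $p$ is an odd prime and $L/F$ is a normal extension of
number fields with group
$$ D_p = \la \sigma, \tau \ra, \qquad
   \sigma^p = \tau^2 = (\sigma\tau)^2 = 1. $$
The fixed fields of $\sigma$, $\tau$ and $\sigma\tau$ are called $k$,
$K$ and $K'$. Thus $(k:F) = 2$, and $K$ and $K'$ are conjugate
extensions of $F$ of degree $p$. Our main purpose is a simple proof of
Lemmermeyer's theorem \cite[Theorem 1]{Lem}:

\begin{thm}\label{T1}
Suppose that $p$ does not divide the class number of $F$ and that
$L/k$ is unramified. Define $e$ by $p^e = (E_F : N_{K/F}E_K)$. Then
$$ r_p(k) - 1 - e \le r_p(K). $$
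\end{thm}

The idea is to take norms down to $\Cl(k)/\Cl(k)^p$ instead of lifting
classes to $L$, so that capitulation plays no role, and to use only
those ideals of $L$ whose norm to $K'$ is trivial. On such ideals the
norm to $K$ coincides with $1-\sigma$. This produces a filtration of
$\Cl(k)/\Cl(k)^p$ in three steps, of dimensions at most $1$, $r_p(K)$
and $e$.

Taking norms down to $k$ also gives the upper bound:

\begin{thm}\label{T2}
With the hypotheses of Theorem \ref{T1},
$$ r_p(K) \le \frac{p-1}2 (r_p(k)-1). $$
\end{thm}

This is Conjecture 2 of \cite{Lem}, where it is treated for $p = 3$,
for $r_p(k) = 1$, and for fields $k$ with $p$-class group of type
$(p,p)$. We know of no earlier proof of the general case. The proof of
Theorem \ref{T1} does not depend on Theorem \ref{T2}.

Several of our tools are borrowed. Lemma \ref{L2} and the map $\theta$
in Section \ref{SL} come from the classical proof of the ambiguous
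class number formula. A version of $\theta$ with values in
$E_F/N_{K/F}E_K$ occurs in \cite[Theorem 4]{Lem}, a result credited
there in part to Gras \cite{Gras}. The pair of fields $K$, $K'$ is
used by Halter-Koch \cite{HK} and in \cite{Lem}, and our identity
(\ref{Ekey}) is a close relative of \cite[Lemma 3]{Lem}. As for
Section \ref{SU}, filtering by powers of $\sigma-1$ is a standard
method (see \cite{Gras}), the element $\sigma - \sigma^{-1}$ is
essentially the dihedral case of a resolvent used by Jaulent
\cite{Jau}, and a filtration with alternating signs also appears in
\cite{Klys}.

\section{Preliminaries}

The hypotheses of Theorem \ref{T1} are in force from now on. Ideals
are nonzero fractional ideals, and automorphisms act on the right:
$x^{gh} = (x^g)^h$. Being normal of odd degree, $L/k$ is unramified
at the infinite primes as well.

The only input from class field theory in the proof of
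Theorem \ref{T1} is the norm index: for an unramified abelian
extension $L/k$ one has $(\Cl(k) : N_{L/k}\Cl(L)) = (L:k)$; see
\cite[Ch.~VI, \S 7]{Neu}. Put
$$ V = \Cl(k)/\Cl(k)^p, $$
an $\F_p$-vector space of dimension $r_p(k)$, and let $W$ be the image
of $N_{L/k}\Cl(L)$ in $V$.

\begin{lem}\label{L1}
The subspace $W$ has codimension $1$ in $V$, and both $\tau$ and
$\sigma\tau$ act on $V$ by inversion.
\end{lem}

\begin{proof}
The group $N_{L/k}\Cl(L)$ has index $p$ in $\Cl(k)$ and therefore
contains $\Cl(k)^p$; this gives the first claim. Both involutions
induce the nontrivial automorphism of $k/F$. For an ideal $\fa$ of
$k$, the ideal $\fa^{1+\tau}$ comes from $F$, so its class has order
prime to $p$ and is trivial in $V$.
\end{proof}

\begin{lem}\label{L2}
Let $\fA$ be an ideal of $L$ such that $\fA^{1-\sigma} = \alpha\OO_L$
with $N_{L/k}\alpha = 1$. Then the class of $N_{L/k}\fA$ is trivial
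in $V$.
\end{lem}

\begin{proof}
By Hilbert's Theorem 90, $\alpha = \beta^{1-\sigma}$ with
$\beta \in L^\times$, and then $\beta^{-1}\fA$ is fixed by $\sigma$.
Since $L/k$ is unramified, the product of the primes in a
$\sigma$-orbit is the extension of a prime of $k$. Hence
$\fA = \beta\fa\OO_L$ for an ideal $\fa$ of $k$, and
$N_{L/k}\fA = (N_{L/k}\beta)\,\fa^p$.
\end{proof}

\section{The Lower Bound}\label{SL}

\begin{proof}[Proof of Theorem \ref{T1}]
Consider the following groups of ideals of $L$:
$$ I = \{\fA : N_{L/K'}\fA = (1)\}, \qquad
   P = \{\fA \in I : N_{L/K}\fA \text{ is principal in } K\}. $$
An ideal $\fA$ lies in $I$ exactly when $\fA^{\sigma\tau} = \fA^{-1}$.
Since $\tau = (\sigma\tau)\sigma$, we have
\begin{equation}\label{Ekey}
  (N_{L/K}\fA)\OO_L = \fA^{1+\tau} = \fA^{1-\sigma}
  \qquad \text{for all } \fA \in I.
\end{equation}
For any ideal $\fA$ of $L$, let $f(\fA)$ be the class of $N_{L/k}\fA$
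in $V$. We bound the three steps of the filtration
$V \supseteq f(I) \supseteq f(P) \supseteq 1$.

\medskip\noindent
(a) $\dim V/f(I) \le 1$. For every ideal $\fB$ of $L$ we have
$\fB^{1-\sigma\tau} \in I$, and $f(\fB^{1-\sigma\tau}) = f(\fB)^2$ by
Lemma \ref{L1}. As $p$ is odd, $f(I)$ contains the hyperplane $W$.

\medskip\noindent
(b) $\dim f(I)/f(P) \le r_p(K)$. By the definition of $P$, the norm
$N_{L/K}$ embeds $I/P$ into $\Cl(K)$. So $f(I)/f(P)$ is a quotient of
a subgroup of $\Cl(K)$.

\medskip\noindent
(c) $\dim f(P) \le e$. For $\fA \in P$, write
$N_{L/K}\fA = \alpha\OO_K$ with $\alpha \in K^\times$. The element
$N_{K/F}\alpha$ generates $N_{L/F}\fA = N_{K'/F}N_{L/K'}\fA = (1)$, so
it is a unit. Since $\fA$ determines $\alpha$ up to $E_K$, we obtain a
homomorphism
$$ \theta: P \lra E_F/N_{K/F}E_K, \qquad
   \theta(\fA) = N_{K/F}\alpha \cdot N_{K/F}E_K. $$
If $\theta(\fA) = 1$, we can multiply $\alpha$ by a unit of $K$ to
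arrange that $N_{L/k}\alpha = N_{K/F}\alpha = 1$. By (\ref{Ekey}) we
have $\fA^{1-\sigma} = \alpha\OO_L$, so $f(\fA) = 1$ by
Lemma \ref{L2}. Thus $f(P)$ is a quotient of $P/\ker\theta$, which has
order at most $p^e$.

\medskip\noindent
Adding (a), (b) and (c) gives $r_p(k) \le 1 + r_p(K) + e$.
\end{proof}

\section{The Upper Bound}\label{SU}

Put $A = \Cl(L)$, $C = \Cl(k)$ and $N = N_{L/k}: A \lra C$, and let
$j: C \lra A$ be induced by extension of ideals. For Theorem \ref{T2}
we need the kernel of $N$ as well as its image. It is given by
Furtw\"angler's case of the principal genus theorem, whose usual proof
we recall.

\begin{lem}\label{L3}
The kernel of $N$ is $A^{1-\sigma}$.
\end{lem}

\begin{proof}
Let $M$ be the unramified abelian extension of $L$ with
$\Gal(M/L) \simeq A/A^{1-\sigma}$ under the Artin map. Since this map
is compatible with the action of $\sigma$, the extension $M/k$ is
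normal, and $\Gal(M/L)$ is a central subgroup of $\Gal(M/k)$ with
cyclic quotient. So $M/k$ is abelian as well as unramified, and
$$ p\,(A : A^{1-\sigma}) = (M:k) \le \# C = p \cdot \# NA
   = p\,(A : \ker N). $$
The inclusion $A^{1-\sigma} \subseteq \ker N$ is therefore an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write the $\F_p[D_p]$-module $B = A/A^p j(C)$ additively, and put
$$ \delta = \sigma - \sigma^{-1}, \qquad B_i = B\delta^i. $$
The $B_i$ are submodules, because $\delta\sigma = \sigma\delta$ and
$\delta\tau = -\tau\delta$. In $\F_p[\la\sigma\ra]$ we have
$\delta = (\sigma-1)(1+\sigma^{-1})$, and the second factor is a unit
since its $p$-th power is $2$. Hence $B_i = B(\sigma-1)^i$. Moreover,
$(\sigma-1)^{p-1} \equiv 1 + \sigma + \ldots + \sigma^{p-1} \bmod p$,
and this sum acts on $A$ as $j \circ N$. Thus $B_{p-1} = 0$.

Since $N(A^p j(C)) = C^p$, Lemma \ref{L3} shows that $N$ induces an
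isomorphism of $D_p$-modules
$$ B_0/B_1 \simeq NA/C^p = W. $$
By Lemma \ref{L1}, this space has dimension $r_p(k)-1$, and $\tau$
acts on it as $-1$. Multiplication by $\delta^i$ maps it onto
$B_i/B_{i+1}$. Therefore $\dim B_i/B_{i+1} \le r_p(k)-1$, and $\tau$
acts on $B_i/B_{i+1}$ as $(-1)^{i+1}$.

For an ideal $\fa$ of $k$, the class of
$N_{L/K}(\fa\OO_L) = (N_{k/F}\fa)\OO_K$ has order prime to $p$. So
$N_{L/K}$ induces a linear map $\pi: B \lra \Cl(K)/\Cl(K)^p$, whose
target we also write additively. It satisfies $\pi(x\tau) = \pi(x)$,
and it is surjective because $N_{L/K}(\fb\OO_L) = \fb^2$ for ideals
$\fb$ of $K$. If $i$ is even and $x \in B_i$, then
$2\pi(x) = \pi(x + x\tau) \in \pi(B_{i+1})$, so
$\pi(B_i) = \pi(B_{i+1})$. In the sum
$$ r_p(K) = \sum_{i=0}^{p-2} \dim \pi(B_i)/\pi(B_{i+1}), $$
only the $\frac{p-1}2$ terms with odd $i$ can therefore be nonzero,
and each of them is at most $r_p(k)-1$.
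\end{proof}

\section{Examples}

Two entries from the tables in \cite[\S 9]{Lem}, which we have not
recomputed, illustrate equality in the two theorems.

First take $p = 3$ and $F = \Q(\sqrt{-3}\,)$, and let $K$ be the
compositum of $F$ with the cubic field of discriminant $-107$. Here
$\Cl(k)$ has type $(3,3)$ and $\Cl(K)$ is trivial. Since $E_F$ has
order $6$, we have $e \le 1$. Theorem \ref{T1} forces $e = 1$, and
each of (a), (b) and (c) is an equality.

Next take $p = 5$ and $F = \Q$, and let $K$ be generated by a root of
$$ x^5 - 2x^4 + 41x^3 - 79x^2 + 39x + 1. $$
Then $k = \Q(\sqrt{-280847}\,)$, and the class groups of $k$ and $K$
have types $(20,20)$ and $(55,5)$. So $r_5(k) = r_5(K) = 2$, and the
bound of Theorem \ref{T2} is attained.

\end{document}
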